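# Pulsar timing in an expanding universe: the exact delay and what it reveals about the Hubble constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Two ways of measuring the Hubble constant with a pulsar timing array have been proposed. One relies on an enhanced timing residual on a ring of the sky, the other on the curvature of gravitational wavefronts. We compute the residual of a spherical wave in a flat universe with arbitrary expansion history and source redshift, and we bound the remainder explicitly. Cosmology enters the response through a single delay, which obeys an exact law valid also with spatial curvature.

Three consequences follow. First, the enhancement ring does not exist. Second, wavefront curvature measures $1/D_c+H_0$ and not the inverse comoving distance $1/D_c$, so the current low-redshift estimator would return $2H_0$. Third, when pulsar distances and phase evolutions are unknown, the pulsar-term phases of two or more sources fix all parallaxes up to exactly one common scale and one common zero point. The leading $H_0$ signal lies along that zero point. Differences of source parallaxes survive, and with host redshifts they give $H_0$ without a waveform model.

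## 1. Introduction

### 1.1 Pulsar timing and the expansion of the universe

A pulsar timing array (PTA) is a detector several kiloparsecs across. It is therefore natural to ask whether it can sense the expansion through which a gravitational wave has travelled.

Espriu and Puigdomènech [1] argued that it can, through a peak in the timing residual at a particular angle $\alpha$ between source and pulsar. The analysis was extended to $\Lambda$CDM in [2–4] and developed in Chapters 5 and 6 of Gabbanelli's thesis [5], our starting point. There the wave is obtained to first order in $H_0$, for $z\lesssim0.2$. For a source at distance $Z_E$, the peak is placed at

$$2\sin^2(\alpha/2)=H_0Z_E\qquad(c=1).\tag{1}$$

Espriu and Rodoreda [6] carried the expansion to higher order and again found a peak.

A second line of work uses the curvature of the wavefront, or timing parallax, introduced by Deng and Finn [7]. D'Orazio and Loeb [8] identified the resulting distance with $D_c$ and proposed to obtain $H_0$ by comparing it with the luminosity distance $D_L$. They noted that for one source the curvature is degenerate with the pulsar distances. McGrath, D'Orazio and Creighton [9] proposed to remove this degeneracy with two sources. Their signal model, the most complete we know, keeps the scale factor constant across the array. Its chirping version is proposed rather than derived.

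In flat spacetime, the passage of light through the field of a localized source was integrated in [10].

### 1.2 Plan of this work

We avoid any expansion in the redshift. Section 2 gives exact wave solutions, and Section 3 derives their timing residual and settles the status of (1). Section 4 obtains the exact delay and corrects the model of [8, 9]. Section 5 determines everything that can be inferred from the pulsar-term phases when distances and waveforms are unknown. Technical estimates are in the appendices.

## 2. Gravitational waves for an arbitrary expansion history

We write the spatially flat metric as

$$ds^2=a^2(\eta)\left[-d\eta^2+(\delta_{ij}+h_{ij})\,dx^idx^j\right],$$

with $h_{ij}$ transverse and traceless. The pulse is received at conformal time $\eta=0$ and cosmic time $t=0$, where $a=1$. We put $\mathcal H=a'/a$, so that $\mathcal H(0)=H_0$.

The source is at the origin and the Earth is at comoving distance $\chi=D_c$. We define $r=|\mathbf x|$ and $u=\eta-r$. Outside the source, for any perfect-fluid background,

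$$h_{ij}''+2\mathcal H h_{ij}'-\nabla^2h_{ij}=0 .\tag{2}$$

Appendix A shows that the outgoing modes of (2) with finitely many multipoles have the exact form

$$h_{ij}=\mathrm{Re}\left\{\frac{e^{-iku}}{a\,r}\,[1+\varepsilon(\eta)]\,[F_{ij}(\hat{\mathbf r})+G_{ij}(\mathbf x)]\right\},\qquad F_{ij}\hat r^j=0 .\tag{3}$$

Here $F$ is the radiation pattern, $G$ the near field and $\varepsilon$ the backscatter off the background. Let $f$ be the maximum operator norm of $F$. For $kr\ge1$ and $-\chi\le\eta\le0$,

$$|G|\le\frac{c_1f}{kr},\qquad|\partial_\psi F|\le c_2f,\qquad|\varepsilon|\le e^{I/k}-1,\qquad I=\int_{-\chi}^0\Big|\frac{a''}{a}\Big|\,d\eta .\tag{4}$$

The derivative $\partial_\psi$ is taken along any great circle. The numbers $c_1,c_2$ depend only on the angular pattern. In $\Lambda$CDM, $I$ is of order $H_0$ for $z$ of order one. Chirping waves are superpositions of these modes.

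## 3. The timing residual

### 3.1 Integration along the line of sight

Let the pulsar lie at comoving distance $\ell$ from the Earth in the direction $\mathbf n$. Comoving clocks are unperturbed in this gauge. To first order in $h$, the pulse is therefore late by

$$\tau=\frac12\int_{-\ell}^0 n^in^j\,h_{ij}(\eta,\mathbf x_E-\eta\,\mathbf n)\,d\eta .\tag{5}$$

Up to a sign convention, this is the observable of [5].

Let $\theta$ be the angle between the photon and $\hat{\mathbf r}$, so that $\theta=\alpha$ at the Earth. Let $\mathbf e$ be the unit vector orthogonal to $\hat{\mathbf r}$ in the plane containing source, Earth and pulsar. Along the ray,

$$\frac{du}{d\eta}=1-\cos\theta,\qquad F_{nn}=\sin^2\theta\,F_{ee},\qquad F_{nn}\,d\eta=(1+\cos\theta)\,F_{ee}\,du .\tag{6}$$

The retarded time $u$ increases from pulsar to Earth by an amount $\delta$. The corresponding interval on the Earth's clock is $\Delta$:

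$$\delta=\ell+\sqrt{\chi^2+\ell^2-2\chi\ell\cos\alpha}-\chi,\qquad\Delta=\int_{-\delta}^0a\,d\eta .\tag{7}$$

Finally, let $h_E(t)=\mathrm{Re}[F_{ee}e^{-iku}]/(a\chi)$ be the wave-zone strain on the Earth's comoving world line.

**Result 1.** *Let $\mathcal H_*$ be the maximum of $|\mathcal H|$ on the photon path. Assume $\ell\le\chi/2$, $\mathcal H_*\ell\le1/2$ and $k\ge\max(I,2/\chi)$. Then, for every $\alpha$,*

$$\tau=\cos^2\frac\alpha2\int_{-\Delta}^0h_E(t)\,dt+\mathcal R,\tag{8}$$

$$|\mathcal R|\le A\,\ell\left[\frac{24+12c_1+16c_2}{\chi}+8\mathcal H_*+4I\right],\qquad A=\frac{f}{k\chi}.\tag{9}$$

The first term comes from inserting (6) into (5) and evaluating the slowly varying factors at the Earth. Appendix B proves (9).

The delay does not depend on $k$. Hence (8) holds for any superposition of such modes, with the bounds (9) added. The remainder is of relative order $\ell/\chi+H_0\ell$ and contains no factor $k\ell$. The formula is thus valid for any Fresnel number $k\ell^2/\chi$, and arbitrarily close to alignment.

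### 3.2 Absence of the enhancement ring

For one mode, $h_E\,dt=\mathrm{Re}[F_{ee}e^{-iku}]\,du/\chi$. Equation (8) then gives

$$|\tau|\le\frac{2|F_{ee}|}{k\chi}\cos^2\frac\alpha2+|\mathcal R| .\tag{10}$$

The leading bound does not grow with the pulsar distance, and it singles out no angle that depends on $H_0$.

For the reference values of [5] (strain $3.9\times10^{-16}$, angular frequency $10^{-8}\,\mathrm s^{-1}$, source at 100 Mpc), the bound is about $8\times10^{-8}$ s. The peak tabulated there for a pulsar at 2 kpc is $1.7\times10^{-6}$ s.

The origin of the discrepancy can be located. In [5] the scale factor is $a=1+H_0T$, normalized at emission, and the phase is $w\Phi$ with

$$\Phi=T-R+H_0\left(\tfrac12R^2-TR\right).$$

This phase is correct to first order. It equals $u+\frac12H_0u^2$ with $u=T-\frac12H_0T^2-R$, so it depends on retarded time alone. Along a path of coordinate speed $V$,

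$$\frac{d\Phi}{dT}=1-H_0R-V\cos\alpha\,(1-H_0R+H_0T).\tag{11}$$

The path used in [5] has $V=1$. At $T=R=Z_E$, the right side of (11) then vanishes exactly at the angle (1). For a pulsar at distance $L$ and strain $h$, the stationary integrand gives a height $\frac12Lh\sin^2\alpha\simeq1.8\times10^{-6}$ s, close to the tabulated peak.

However, the proper speed along that path is $a=1+H_0Z_E$, which exceeds the speed of light. The ring is the Cherenkov cone of this path. For light, $V=1/a$, and (11) becomes

$$\frac{d\Phi}{dT}=(1-H_0R)(1-\cos\alpha)+O(H_0^2).$$

There is no stationary point off the axis.

The gravitational binding of the Galaxy cannot restore one. In any spacetime, the rate of change of an eikonal along a light ray is the product of two null vectors. This vanishes only when they are parallel.

## 4. Characterization of the delay

### 4.1 The exact law

The delay is a property of null cones, so we can now allow a spatial curvature $K$. Define

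$$\mathrm{ct}\,x=\sqrt K\cot(\sqrt Kx),\qquad 1/x,\qquad\sqrt{|K|}\coth(\sqrt{|K|}x)$$

for $K>0$, $K=0$ and $K<0$ respectively. For $K>0$ we take all distances below $\pi/\sqrt K$.

**Result 2.** *With $\sigma=\sin^2(\alpha/2)$, in every FLRW universe,*

$$\boxed{\ \mathrm{ct}\,\ell=\sigma\,\mathrm{ct}\frac\delta2+(1-\sigma)\,\mathrm{ct}\Big(\chi+\frac\delta2\Big).\ }\tag{12}$$

To prove it, note that the pulse leaves the pulsar at $\eta=-\ell$. The wavefront that meets it there left the source at $\eta=-\chi-\delta$. The comoving distance between these two events is therefore $\chi+\delta-\ell$.

For $K=1$, with $\mu=\cos\alpha$, the law of cosines reads

$$\cos(\chi+\delta-\ell)=\cos\chi\cos\ell+\mu\sin\chi\sin\ell .$$

Expanding the left side gives

$$\cot\ell\,[\cos\chi-\cos(\chi+\delta)]=\sin(\chi+\delta)-\mu\sin\chi .$$

Put $b=\chi+\delta/2$ and $d=\delta/2$. The bracket equals $2\sin b\sin d$. The right side equals $(1-\mu)\sin b\cos d+(1+\mu)\cos b\sin d$. Division yields (12). The hyperbolic calculation is identical, and the flat case is the limit $K\to0$.

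The law relates events only. It therefore holds whatever the velocity of the pulsar, and in particular for pulsars bound to the Galaxy.

### 4.2 Dependence on the Hubble constant

A wavefront from comoving distance $x$ has areal radius $aS(x)$, where $S'/S=\mathrm{ct}\,x$. Its curvature, measured with a rigid baseline, is the logarithmic growth rate of this radius along the ray, namely $H_0+\mathrm{ct}\,x$. This is the known inverse parallax distance [11–13]. The parallaxes of pulsar and source are accordingly

$$\varpi=\frac1L=H_0+\mathrm{ct}\,\ell,\qquad p=H_0+\mathrm{ct}\,\chi .\tag{13}$$

Let $\mathcal K$ be the largest of $|\mathrm{ct}\,\chi|$, $\sqrt{|K|}$, $|\mathcal H|$ and $|\mathcal H'|^{1/2}$ near $\eta=0$. From $\Delta=\delta-\frac12H_0\delta^2+O(\mathcal K^2\delta^3)$ we obtain

$$2/\Delta=H_0+\mathrm{ct}(\delta/2)+O(\mathcal K^2\delta).$$

The two weights in (12) sum to one, so we may add $H_0$ to each of its three cotangents. This gives

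$$\frac1L=\frac{1-\mu}{\Delta}+\frac{1+\mu}{2}\,p+O(\mathcal K^2L).$$

In a flat universe, therefore,

$$\Delta=L(1-\mu)+\frac{L^2}{2}(1-\mu^2)\left(\frac1{D_c}+H_0\right)+O(\mathcal K^2L^3).\tag{14}$$

The models of [8, 9] have $1/D_c$ alone in the last bracket. No redefinition of $L$ independent of the source can supply the missing term, since it would change $\Delta$ by a multiple of $1-\mu$.

The missing term is not small in the regime considered in [8]. At 100 nHz, $L=10$ kpc and $\mu=0$, it contributes about $0.75$ rad. For a source at 1 Gpc, the small parameter in (9) is $10^{-5}$.

It is also as large as the signal that those works seek. Using $D_L=(1+z)D_c$ and the deceleration parameter $q_0$,

$$p-\frac1{D_L}=H_0+\frac z{D_L}=2H_0-\frac{1-q_0}{2}\,H_0z+O(H_0z^2).\tag{15}$$

Equation (20) of [9] identifies the left side with $H_0$. **At low redshift that estimator returns twice the Hubble constant.** The redshift drift of the waveform cannot compensate, since $\dot z/(1+z)=H_0-H(z)/(1+z)=O(zH_0)$.

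Special relativity provides an independent check. Consider a rigid array in Minkowski space and a source receding with $z\simeq H_0D_L$. The wavefront radius is the distance at emission, $D_L/(1+z)^2$. Hence $p\simeq1/D_L+2H_0$, as in (15).

## 5. What an array can measure

### 5.1 The complete degeneracy

Neither the pulsar distances nor the phase evolution of a binary over millennia are accurately known. We therefore leave both free.

Label the sources by $j$ and define

$$P=\mathrm{ct}\,\ell,\qquad X_j=\mathrm{ct}(\delta_j/2),\qquad Y_j=\mathrm{ct}(\chi_j+\delta_j/2).$$

The law (12) becomes

$$P=\sigma_jX_j+(1-\sigma_j)Y_j,\qquad Y_j<X_j .\tag{16}$$

Each source has a fixed direction but may move radially with velocity $v$, so $\chi_j$ may depend on $\delta_j$. Thus $Y_j=g_j(X_j)$ for some function $g_j$. We have $g_j'>0$, because

$$\frac{d(\chi+\delta/2)}{d\delta}=\frac{1-v}{2(1+v)}>0 .$$

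The data are the directions of all objects and the unwrapped pulsar-term phases $\Phi_j(X_j)$ at one epoch. Each $\Phi_j$ is an unknown strictly monotone function. A *configuration* consists of a universe, the pulsar distances, and the functions $g_j$ and $\Phi_j$.

**Result 3.** *Take two sources whose directions are neither equal nor opposite. Let the pulsars fill a connected open region whose directions avoid the great circle through the sources. Two configurations give the same data if and only if there are constants $\lambda>0$ and $\kappa$ such that, on the sampled ranges,*

$$\tilde P=\lambda P+\kappa,\quad\tilde X_j=\lambda X_j+\kappa,\quad\tilde Y_j=\lambda Y_j+\kappa,\quad\tilde\Phi_j(\lambda X+\kappa)=\Phi_j(X).\tag{17}$$

*Further sources do not reduce this freedom.*

Sufficiency holds for any number of sources, because (16) is invariant under a common affine map.

For necessity, equality of phases gives $\tilde X_j=\tilde\Phi_j^{-1}(\Phi_j(X_j))$. Both $\tilde X_j$ and $\tilde Y_j$ are therefore functions of $X_j$ alone. The two configurations share the same $\sigma_j=(P-Y_j)/(X_j-Y_j)$. Inserting this into (16) for the second configuration gives

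$$\tilde P=\lambda_j(X_j)\,P+\kappa_j(X_j),\qquad\lambda_j=\frac{\tilde X_j-\tilde Y_j}{X_j-Y_j}>0,\qquad\kappa_j=\tilde Y_j-\lambda_jY_j .\tag{18}$$

Off the great circle, $(P,\sigma_1,\sigma_2)$ are local coordinates for the pulsar position. At fixed $P$,

$$\frac{\partial\sigma_j}{\partial X_j}=-\frac{\sigma_j+(1-\sigma_j)g_j'}{X_j-Y_j}<0,$$

so $(P,X_1,X_2)$ are local coordinates too. The identity

$$\lambda_1(X_1)P+\kappa_1(X_1)=\lambda_2(X_2)P+\kappa_2(X_2)$$

thus holds with the three variables varying independently. It forces $\lambda_1=\lambda_2=\lambda$ and $\kappa_1=\kappa_2=\kappa$ to be locally constant, and hence constant.

Equation (18) now gives $\tilde P=\lambda P+\kappa$ and $\tilde Y_j=\lambda Y_j+\kappa$. It also gives $\tilde X_j=\tilde Y_j+\lambda(X_j-Y_j)=\lambda X_j+\kappa$. This proves (17).

A finite array suffices at first order. Suppose the functions $g_j,\Phi_j$ of the two sources depend smoothly on $m$ parameters. For a variation that preserves the phases, (16) again expresses the change of $P$ in the form (18), once for each source. Equating the two expressions gives one linear condition per pulsar position. These conditions span a space of dimension at most $m$, so at most $m$ suitably placed pulsars impose them all. The argument above then shows that the variation is an infinitesimal map (17).

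### 5.2 The zero point of the parallaxes

By (13), $\varpi=P+H_0$ and $p_j=Y_j+H_0$. Here $p_j$ refers to the sampled wavefront, which changes its value only by $O(\mathcal K^2L)$.

Result 3 says that the phases determine all parallaxes up to a common scale and a common zero point. The scale is harmless. Two ordinary pulsar parallaxes fix it to the fractional accuracy of their difference.

The zero point is serious, because the term $2H_0$ in (15) is the same for all sources. Suppose $N$ pulsar parallaxes are measured independently, with Gaussian errors $\nu_a$. Along the family (17) with $\lambda=1$ and a fixed universe, the likelihood of the phases is constant, while every $\varpi_a$ and $p_j$ shifts by $\kappa$. The Fisher information on $\kappa$ is therefore $\sum_a\nu_a^{-2}$. By the Cramér–Rao inequality, any unbiased estimator built from these data satisfies

$$\mathrm{Var}\,\hat p_j\ge\Big(\sum_a\nu_a^{-2}\Big)^{-1}.\tag{19}$$

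This holds however precise the phases and however numerous the sources.

As an annual parallax, $H_0=70$ km s⁻¹ Mpc⁻¹ corresponds to $2.3\times10^{-10}$ arcsec. Take a thousand pulsars, each measured to 1 μas, and suppose $D_L$ is known. The estimator $\frac12(\hat p-1/D_L)$ then has a standard deviation of at least about $70\,H_0$.

Monitoring for a time $T\ll L$ adds little. In (14), the shift $1/L\to1/L+\kappa$, $p\to p+\kappa$ changes $\Delta$ into $\Delta-\frac12\kappa\Delta^2$. Write (8) as $\cos^2(\alpha/2)[W(t)-W(t-\Delta)]$, with $\dot W=h_E$, and replace $W(t)$ by $W(t-\frac12\kappa t^2)$. Up to third-order terms, the two arguments become

$$t-\tfrac12\kappa t^2,\qquad t-\Delta+\kappa t\Delta-\tfrac12\kappa t^2 .$$

The surviving change is smaller than the curvature term $\kappa L^2$ by a factor $T/L$. Its leading part mimics a pulsar radial velocity of size $\kappa L$, which is 70 m s⁻¹ per kpc for $\kappa=H_0$. At this order the sources can remain comoving.

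This clarifies the two-source forecast of [9]. Its Newtonian chirp is not closed under $t\to t-\frac12\kappa t^2$, so it does lift the degeneracy. But without accurate pulsar distances, the zero point is then supplied by the assumed phase law. The same reparametrization is produced by a constant acceleration of the binary along the line of sight, an effect known for interferometers [14]. An unmodelled acceleration of about $1.4\times10^{-9}$ m s⁻² is as large as the whole $2H_0$ signal.

### 5.3 Differential parallax

The differences $p_1-p_2$ are unaffected by $\kappa$ and can be read off explicitly.

Choose two pulsars $a,b$ at different distances that record the same pair of phases. Such pairs exist in the region of Result 3, since $P$ can vary at fixed $(X_1,X_2)$. They share $X_j$ and $Y_j$, so (16) gives the exact relation

$$\frac{\sigma_{1a}\,\sigma_{2b}}{\sigma_{2a}\,\sigma_{1b}}=\frac{(1-L_ap_1)(1-L_bp_2)}{(1-L_ap_2)(1-L_bp_1)}\simeq1-(L_a-L_b)(p_1-p_2).\tag{20}$$

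The left side contains only angles on the sky, and both waveforms have dropped out. A 10% knowledge of $L_a-L_b$ contributes only a 10% error to $p_1-p_2$.

If the host galaxies are identified, then in a flat universe

$$p_1-p_2=H_0\left[\frac1{J(z_1)}-\frac1{J(z_2)}\right],\qquad J(z)=\int_0^z\frac{H_0\,dz'}{H(z')} .\tag{21}$$

At low redshift the bracket is $1/z_1-1/z_2$. Equations (20) and (21) determine $H_0$ without a chirp model, an amplitude calibration or an accurate parallax zero point.

Without redshifts, (15) shows what remains once the zero point is removed:

$$\Big(p_1-\frac1{D_{L1}}\Big)-\Big(p_2-\frac1{D_{L2}}\Big)\simeq-\frac{1-q_0}{2}\,H_0^2\,(D_{L1}-D_{L2}).$$

This purely gravitational signal is suppressed by one power of the redshift.

## 6. Conclusions

The first-order treatment of [5] and its higher-order extension [6] are replaced here by the response (8), with the error bound (9), and by the exact delay (12). The enhancement ring is absent.

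The expansion nevertheless leaves a local imprint: it adds $H_0$ to the curvature of every wavefront. This changes the low-redshift estimator of [9] by a factor of two. The same imprint is degenerate with the zero point of the pulsar parallaxes, and Result 3 shows that this zero point and an overall scale are the only degeneracies. Differential parallax avoids the zero point.

These results have limits:

- Result 1 is linear in $h$ and assumes spatial flatness and comoving clocks. Results 2 and 3 allow spatial curvature and moving pulsars.
- Transverse source motion and lensing by inhomogeneities are not included. As an order-of-magnitude estimate, a Galactic column density $\Sigma=100\,M_\odot\,\mathrm{pc}^{-2}$ shifts $p$ by $4\pi G\Sigma\approx0.3H_0$. This is small in (21) for nearby sources but matters in (15).
- We have assumed unwrapped phases and have made no sensitivity forecast.

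## Appendix A. Exact outgoing modes

Put $h_{ij}=\mathrm{Re}[y(\eta)Q_{ij}(\mathbf x)]$ in (2), with $Q$ transverse, traceless and satisfying $(\nabla^2+k^2)Q=0$. The function $w=ay$ obeys $w''+k^2w=(a''/a)\,w$. We take the solution of

$$w(\eta)=e^{-ik\eta}+\int_{-\chi}^\eta\frac{\sin k(\eta-\eta')}{k}\,\frac{a''}{a}\,w\,d\eta' ,$$

which has positive frequency at emission. The $n$-th term of its iteration is bounded by $(I/k)^n/n!$. Hence $w=e^{-ik\eta}(1+\varepsilon)$ with $|\varepsilon|\le e^{I/k}-1$.

Each Cartesian component of an outgoing $Q$ with finitely many multipoles is a finite sum of terms $h^{(1)}_l(kr)Y_{lm}$. It is thus $e^{ikr}/r$ times a polynomial in $1/(kr)$ with smooth angular coefficients. Calling the leading coefficient $F$ and the rest $G$ gives (3) and (4). The leading order of $\partial_iQ_{ij}=0$ is $F_{ij}\hat r^j=0$.

For example, let $M$ be a constant symmetric matrix and $\Pi_{ij}=\delta_{ij}+k^{-2}\partial_i\partial_j$. On solutions of the Helmholtz equation, $\Pi$ is a divergence-free projector of trace two. Therefore

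$$Q=\left[\Pi M\Pi-\tfrac12\Pi\,\mathrm{tr}(\Pi M)\right]\frac{e^{ikr}}{r}$$

is an exact mode. Its pattern $F$ is that of the quadrupole formula.

## Appendix B. The remainder

The hypotheses of Result 1 imply, along the ray,

$$r\ge\chi/2,\qquad kr\ge1,\qquad\frac1{ar}\le\frac4\chi,\qquad|\varepsilon|\le\frac{2I}{k},\qquad|1+\varepsilon|\le3 .$$

The terms in (3) that contain $\varepsilon$ or $G$ therefore contribute to (5) at most

$$\frac\ell2\cdot\frac4\chi\cdot\frac fk\Big(2I+\frac{6c_1}{\chi}\Big)=A\ell\Big(4I+\frac{12c_1}{\chi}\Big).\tag{22}$$

If $\alpha=0$ or $\pi$, then $F_{nn}=0$ along the ray, the first term of (8) vanishes, and the proof is complete. Otherwise, by (6), the remaining part of (5) is

$$\frac12\,\mathrm{Re}\int B\,e^{-iku}\,du,\qquad B=\frac{(1+\cos\theta)F_{ee}}{a\,r}.$$

Replacing $B$ by its value $B_E$ at the Earth gives exactly the first term of (8), because $dt=a\,du$ on the Earth's world line.

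To bound the difference, note that $d\cos\theta/d\eta=\sin^2\theta/r$ and $|dr/d\eta|\le1$. The vector $\hat{\mathbf r}$ turns at the rate $\sin\theta/r$. The derivative of $\mathbf e$ is parallel to $\hat{\mathbf r}$, which $F$ annihilates, so $|dF_{ee}/d\eta|\le c_2f/r$. Consequently,

$$\Big|\frac{dB}{d\eta}\Big|\le\frac f{ar}\Big[\frac{3+2c_2}{r}+2\mathcal H_*\Big]\le\frac{4f}\chi\Big[\frac{6+4c_2}{\chi}+2\mathcal H_*\Big].$$

One integration by parts gives

$$\frac12\Big|\int(B-B_E)e^{-iku}du\Big|\le\frac\ell k\max\Big|\frac{dB}{d\eta}\Big|\le A\ell\Big[\frac{24+16c_2}{\chi}+8\mathcal H_*\Big].$$

Adding (22) proves (9).
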